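# Localization threshold of polariton local states in cubic crystals. A uniform asymptotic solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider impurity-induced local states in the polariton gap of a centrosymmetric cubic crystal with negative phonon dispersion. We derive their spectral equation in the whole polariton–phonon crossover region, with an error estimate that is uniform in the anisotropy and holds down to the gap bottom. It gives the localization threshold with explicit coefficients. Let $\beta$ be the ratio of the phonon and photon velocities. At fixed generic anisotropy the threshold differs from that of pure phonon states only by a term of order $\beta^{1/2}$ or $\beta^{1/2}\ln(1/\beta)$, depending on the sign of the anisotropy. In the anisotropic model studied earlier, the threshold is independent of $\beta$ to leading order and exceeds the published estimate by a factor of order $\beta^{-2}$. We also find a class of anisotropic media with no threshold at all.

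## I. Introduction

Photon–atom bound states inside a polariton gap were introduced by Rupasov and Singh [1]. Deych and Lisyansky [2] showed that a purely mechanical defect also binds polaritons, and that in an isotropic medium it does so at arbitrarily small strength. The lower polariton branch has its maximum on a sphere in momentum space, so the density of states diverges at the gap bottom. Podolsky, Deych and Lisyansky [3] extended this result to vector fields and to defects that change the elastic constants. They found two series of states of opposite parity, both without a threshold. This contrasts with phonon local states in three dimensions [4]. The concept was later applied to mixed crystals [5] and, again with an isotropic dispersion law, to deep centers [6].

The closest earlier work is that of Podolsky [7]. Using a model density of states, he showed that polariton states turn into phonon states within a frequency interval of relative width $\beta=v/c$. He also argued that anisotropy restores a threshold. For a term $\chi\Omega_0^2(ak)^4F(\hat{\bf k})$ added to the transverse dispersion law, he estimated it as $\alpha_{\min}\sim\chi^{1/2}\beta^2\Omega_0^2$. We know of no later calculation of this threshold. Weak binding at an exactly degenerate band edge has been treated rigorously for Schrödinger-type operators [8] and for spin–orbit Hamiltonians [9], but these results do not give the threshold once the degeneracy is lifted.

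The estimate of Ref. [7] leaves the actual size of the threshold open. It omits the nonsingular part of the Green's function. It also omits the leading anisotropy. A dipole-active mode of a cubic crystal is triply degenerate, and its dynamical matrix is anisotropic already at order $k^2$, as is familiar from degenerate electron bands [10].

In the present paper we solve the problem for an arbitrary analytic dynamical matrix with such an anisotropy, and also for the model of Ref. [7]. No model density of states is used. Our main result is the spectral function (19). The phonon spectrum away from the zone center enters it through one number, the threshold of the pure phonon problem.

From Eq. (19) we obtain the thresholds (22), (26) and (28). They show that a quadratic anisotropy much larger than $\beta$, up to logarithms, restores essentially the whole phonon threshold. They also give an exact criterion for the threshold to vanish in spite of the anisotropy.

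## II. Local states in a cubic crystal

We use the dynamical equations of Ref. [7], in units where the lattice parameter $a$ and the phonon activation frequency $\Omega_0$ equal one. Write the dynamical matrix as $1-T({\bf k})$ and put $\xi=1-\omega^2$, ${\bf n}={\bf k}/k$. After the electric field is eliminated, the polarization of the pure crystal is governed by the matrix

$$
H=T({\bf k})-\xi-d^2P_\parallel+\Phi P_\perp,\qquad \Phi=\frac{d^2\omega^2}{c^2k^2-\omega^2}. \tag{1}
$$

Here $d^2$ is the phonon–photon coupling, and $P_\parallel$, $P_\perp$ are the longitudinal and transverse projectors. By cubic symmetry, a point defect of strength $\alpha$ has a triply degenerate local state when

$$
1=\alpha I(\omega^2),\qquad I=\frac13\int_B\frac{d{\bf k}}{(2\pi)^3}\,{\rm tr}\,H^{-1}, \tag{2}
$$

where $B$ is the Brillouin zone.

Since $\partial H/\partial\omega^2\ge1$, the function $I$ decreases across the gap. Let $I_c$ be its limit at the gap bottom $\Omega_{\max}^2$. If $I_c>0$, the threshold for $\alpha>0$ is $\alpha_c=1/I_c$. If $I_c\le0$, no such defect binds. For pure phonons ($c=\infty$) the gap bottom is at $\xi=0$, and the corresponding quantity is

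$$
I_0=\frac13\int_B\frac{d{\bf k}}{(2\pi)^3}\,{\rm tr}\,H_0^{-1},\qquad H_0=T-d^2P_\parallel. \tag{3}
$$

When comparing thresholds we assume $I_0>0$, so that the phonon threshold is $1/I_0$.

We take $T$ to be real, symmetric, bounded and covariant under the full cubic group $O_h$. Negative dispersion and an open gap are expressed by

$$
{\bf u}\cdot T{\bf u}\ge c_1k^2\quad({\bf u}\perp{\bf k},\ |{\bf u}|=1),\qquad {\bf n}\cdot T{\bf n}\le d^2-c_2, \tag{4}
$$

with $c_1,c_2>0$. Near ${\bf k}=0$ we write

$$
T=\tau_0(k^2)+\lambda(k^2)\,{\bf k}{\bf k}^{T}+\varepsilon T_1,\qquad T_1={\rm diag}(k_x^2,k_y^2,k_z^2)+O(k^4), \tag{5}
$$

where $\tau_0=\mu k^2+O(k^4)$, and $\tau_0$, $\lambda$, $T_1$ are analytic. Every analytic cubic matrix with an anisotropic quadratic part has this form.

We distinguish three cases. **Case A** is $\varepsilon<0$. **Case B** is $\varepsilon>0$. **Case C** is the model of Ref. [7]: $\varepsilon=0$, and $\tau_0$ is replaced by $\tau_0-\chi k^4F({\bf n})$, with $\chi\ge0$ and $F$ continuous and cubic. The isotropic medium is case C with $\chi=0$.

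All estimates refer to the limit $c\to\infty$. They are uniform in $\varepsilon$ and $\chi$ on any bounded set where Eq. (4) holds with fixed $c_1,c_2$. In particular, the anisotropy may be arbitrarily small.

*Transverse velocities.* To order $k^2$ the transverse eigenvalues of $T$ are $v_j^2k^2$, where $v_j^2=\mu+\varepsilon\nu_j({\bf n})$ and $j=\pm$. The numbers $\nu_\pm$ are the eigenvalues of $N={\rm diag}(n_x^2,n_y^2,n_z^2)$ projected on the plane normal to ${\bf n}$. This projection has trace $2e_2$ and determinant $3e_3$, so

$$
\nu_\pm=e_2\pm\sqrt{e_2^2-3e_3},\qquad e_2=n_x^2n_y^2+n_y^2n_z^2+n_z^2n_x^2,\quad e_3=n_x^2n_y^2n_z^2. \tag{6}
$$

Let $\zeta$ be the component of ${\bf n}$ of smallest modulus, and $\zeta_1$ the next smallest. From $\nu_-=3e_3/\nu_+$ and $e_2/e_3=\sum n_i^{-2}$ we get

$$
\tfrac12\zeta^2\le\nu_-\le3\zeta^2,\qquad \nu_-=\tfrac32\zeta^2\left[1+O(\zeta^2/\zeta_1^2)\right]. \tag{7}
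$$

Writing the squares of the two larger components as $(1-\zeta^2)/2\pm y$, we also find

$$
(\tfrac12-\nu_+)(\tfrac12-\nu_-)=\tfrac14\zeta^2(1-3\zeta^2+3\zeta^4)+y^2(1-3\zeta^2). \tag{8}
$$

Since $\nu_-\le e_2\le1/3$, the function $\nu_+$ has twelve nondegenerate maxima, equal to $1/2$, in the directions $\langle110\rangle$.

The least velocity $v=\min v_j$ is therefore reached at twelve points in case A, on three great circles in case B, and on the whole sphere in case C. We write $v_j^2=v^2+|\varepsilon|w_j$, with $w_j=\frac12-\nu_j$, $\nu_j$ and $0$ in the three cases. The small parameters are

$$
g=d/c,\qquad h=g/v=d\beta/v^2. \tag{9}
$$

The function $v^2k^2+g^2/k^2$ has its minimum $2gv$ at $k^2=h$. We study the frequency window $|\xi|\le Kh$, where $K$ is an arbitrary large constant.

*Reduction to the transverse plane.* Put ${\bf t}=P_\perp T{\bf n}=O(k^2)$ and $L=d^2+\xi-{\bf n}\cdot T{\bf n}\ge c_2/2$. Eliminating the longitudinal component gives exactly

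$$
S=P_\perp TP_\perp-\xi+\Phi+\frac{{\bf t}{\bf t}^T}{L},\qquad
{\rm tr}\,H^{-1}={\rm tr}\,S^{-1}-\frac1L+\frac{{\bf t}\cdot S^{-1}{\bf t}}{L^2}, \tag{10}
$$

where $S$ acts in the transverse plane.

Fix a large constant $\Lambda$, and call the region $\Lambda^{-1}\le k/\sqrt h\le\Lambda$ the shell. For $k>\Lambda\sqrt h$ we have $S\ge c_1k^2/2$. For $k<\sqrt h/\Lambda$ we have $|\Phi|\ge2\|S-\Phi\|$. Thus $S$ can be singular only in the shell.

The two eigenvalues $s_j$ of $S$ cross, and in case B they do so on the circles of least velocity. Ordinary perturbation theory therefore does not control their distance from zero. We now prove that in the shell

$$
s_j(k{\bf n})=\sigma(k,{\bf n})+|\varepsilon|k^2w_j({\bf n})\left[1+O(k^2)\right]. \tag{11}
$$

Here $\sigma$ is an *exact* eigenvalue of $S$ on a certain reference ray. It has the form $\sigma=v^2k^2-\xi+\Phi+O(k^4)$, with the last term analytic in $k^2$.

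In case C the matrix $S$ is a scalar, and the reference ray is ${\bf n}$ itself.

In case A the reference ray is ${\bf n}_*\parallel[110]$. Mirror symmetry decouples the polarization ${\bf u}\parallel[1\bar10]$ there, and we set $\sigma={\bf u}\cdot T{\bf u}-\xi+\Phi$. For a general direction,

$$
S=\tau_0-\xi+\Phi+\varepsilon k^2\left(P_\perp NP_\perp+k^2U\right),
$$

where $U$ is bounded together with its angular derivatives. Let $\tilde\nu_j=\nu_j+O(k^2)$ be the eigenvalues of the bracket. Equation (11) states that

$$
\tilde\nu_+(k,{\bf n}_*)-\tilde\nu_j(k,{\bf n})=w_j({\bf n})\left[1+O(k^2)\right].
$$

This is evident wherever $w_j$ is bounded away from zero. Near ${\bf n}_*$ the eigenvalue $\tilde\nu_+$ is simple, so $(\tilde\nu_+-\nu_+)/k^2$ is smooth in ${\bf n}$. Its gradient vanishes at ${\bf n}_*$ because of the twofold axis. The error is then $O(k^2|{\bf n}-{\bf n}_*|^2)$, which is $O(k^2w_+)$ by Eq. (8).

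In case B we use a factorization of $T_1$. The element $(T_1)_{zz}$ at $k_z=0$ is an analytic symmetric function of $k_x^2$ and $k_y^2$. Hence it equals $\tau_1(k_x^2+k_y^2,\,k_x^2k_y^2)$ with $\tau_1$ analytic. Extend it to all ${\bf k}$ as $\tau_1(k^2,k^4e_2)$.

The difference $(T_1)_{ii}-\tau_1$ is even in $k_i$ and vanishes at $k_i=0$, so it is divisible by $k_i^2$. An off-diagonal element $(T_1)_{il}$ is odd in $k_i$ and in $k_l$, so it is divisible by $k_ik_l$. Consequently

$$
T_1=\tau_1(k^2,k^4e_2)+\hat kW\hat k,\qquad \hat k={\rm diag}(k_x,k_y,k_z),\quad W=1+O(k^2). \tag{12}
$$

For a transverse unit vector ${\bf u}$ this gives ${\bf t}\cdot{\bf u}=\varepsilon(\hat k{\bf n})\cdot W\hat k{\bf u}=O(\varepsilon k|\hat k{\bf u}|)$. Since $|\hat k{\bf u}|^2=k^2\,{\bf u}\cdot N{\bf u}$, we obtain

$$
{\bf u}\cdot S{\bf u}=\tau_0+\varepsilon\tau_1-\xi+\Phi+\varepsilon k^2({\bf u}\cdot N{\bf u})\left[1+O(k^2)\right]. \tag{13}
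$$

By the min–max principle, the same relation holds for the eigenvalues, with $\nu_j$ in place of ${\bf u}\cdot N{\bf u}$.

The reference ray ${\bf n}'$ is the projection of ${\bf n}$ on the nearest coordinate plane. By Eq. (7), $e_2({\bf n})-e_2({\bf n}')=O(\zeta^2)=O(\nu_j)$. We may therefore evaluate $\tau_1$ at ${\bf n}'$ and absorb the change in the last bracket of Eq. (13). The resulting $\sigma=\tau_0+\varepsilon\tau_1-\xi+\Phi$ is the exact eigenvalue for polarization normal to that plane. This completes the proof of Eq. (11).

*The gap bottom.* In the shell, $\Phi=g^2/k^2+O(h^2)$ and $\partial\sigma/\partial\xi=-1+O(h)$. Hence $\min_k\sigma$ vanishes at a single value $\xi_{\bf n}=2gv+O(h^2)$. By Eq. (11), the gap bottom lies exactly at $\xi_c=\min_{\bf n}\xi_{\bf n}$. Define

$$
\delta=\xi_c-\xi=\omega^2-\Omega_{\max}^2,\qquad \Gamma({\bf n})=\xi_{\bf n}-\xi_c\ge0 .
$$

Then

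$$
\min_k\sigma=(\delta+\Gamma)\left[1+O(h)\right]. \tag{14}
$$

In case A, $\Gamma=0$. In case C, differentiating $\xi_{\bf n}$ with respect to $\chi F$ gives

$$
\Gamma=\chi h^2(F_{\max}-F)\left[1+O(h)\right]. \tag{15}
$$

In case B, $\Gamma$ measures how the top of the branch varies along the three circles. It is examined in Sec. IV.

## III. Crossover from polariton to phonon local states

We now evaluate $I-I_0$ for $\delta>0$. The comparison functions are $D_j=v_j^2k^2+g^2/k^2-\xi$. Let $D$ be the transverse matrix with eigenvalues $D_j$, and $D_0$ the one with eigenvalues $v_j^2k^2$. Equation (10) gives $H_0^{-1}=D_0^{-1}+O(1)$ throughout the zone.

*Large momenta.* For $k>\Lambda\sqrt h$ we have $\Phi-g^2/k^2=O(h^3/k^2)$ and $S-D=O(k^4)$. Hence $H^{-1}=D^{-1}+O(1)$, with $D^{-1}=O(k^{-2})$. Substituting into the identity $H^{-1}-H_0^{-1}=H^{-1}(\xi-\Phi P_\perp)H_0^{-1}$ gives

$$
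H^{-1}-H_0^{-1}=D^{-1}-D_0^{-1}+O(h/k^2). \tag{16}
$$

The remainder contributes $O(h)$ to $I$. Since $D^{-1}-D_0^{-1}=O(h/k^4)$, extending its integral beyond the zone also costs $O(h)$.

*Small momenta.* For $k<\sqrt h/\Lambda$ we have $\Phi^{-1}=k^2/g^2+O(1)$ and $S-\Phi=D_0-\xi+O(h^2)$. The formula $S^{-1}=\Phi^{-1}[1+\Phi^{-1}(S-\Phi)]^{-1}$ then gives $S^{-1}=D^{-1}+O(1)$. This region includes the phonon–photon resonance, and the error it contributes is $O(h^{3/2})$.

*The shell.* Inside the gap both terms of Eq. (11) are nonnegative. Therefore $s_j=\bar s_j[1+O(h)]$, where $\bar s_j=\sigma+|\varepsilon|k^2w_j$ is smooth along each ray. Equation (10) becomes

$$
{\rm tr}\,H^{-1}=\left[1+O(h)\right]\sum_j\bar s_j^{-1}+O(1).
$$

As a function of $x=k/\sqrt h$, the ratio $\bar s_j/h$ differs from the strictly convex function $D_j/h$ by $O(h)$, together with two derivatives. The positions of their minima thus differ by $O(h)$.

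To find the minimum value $\bar\delta_j$ of $\bar s_j$, note that the derivative of $\min_k(\sigma+wk^2)$ with respect to $w$ is the minimizing value of $k^2$. This value is $g(v^2+w)^{-1/2}[1+O(h)]$. Integrating from $w=0$ to $|\varepsilon|w_j$ and using Eq. (14), we get

$$
\bar\delta_j=\delta_j\left[1+O(h)\right],\qquad \delta_j({\bf n})=\delta+2g(v_j-v)+\Gamma({\bf n}). \tag{17}
$$

Let $\bar D_j=v_j^2k^2+g^2/k^2-2gv_j+\bar\delta_j$. It has the same minimum value as $\bar s_j$, and $\bar D_j=D_j+O(h^2)$. Map the shell onto itself by the two-piece linear map that takes the minimum point of $\bar D_j$ to that of $\bar s_j$. Its slopes are $1+O(h)$. Taylor's formula about the two minima, with the remainder in integral form, shows that $\bar s_j/\bar D_j=1+O(h)$ at corresponding points. This holds *however small $\bar\delta_j$ is*.

The shell integrals of $k^2/\bar s_j$ and $k^2/\bar D_j$ therefore agree up to a factor $1+O(h)$, and both are $O(h\delta_j^{-1/2})$. Off the shell, replacing $D_j$ by $\bar D_j$ changes the integral by $O(h^{3/2})$.

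*The spectral function.* In all three regions the integrand has now been replaced by $\sum_j(1/\bar D_j-1/v_j^2k^2)$. The radial integral follows from

$$
\int_0^\infty\frac{\{1,\;k^2\}\,dk}{Ak^4+A'k^2+A''}=\frac{\pi\,\{A''^{-1/2},\;A^{-1/2}\}}{2\sqrt{A'+2\sqrt{AA''}}},
$$

which gives

$$
\int_0^\infty\left(\frac{k^2}{\bar D_j}-\frac1{v_j^2}\right)dk=\frac{\pi}{2v_j^3}\,\frac{gv_j-\bar\delta_j}{\sqrt{\bar\delta_j}}. \tag{18}
$$

Replacing $\bar\delta_j$ by $\delta_j$ costs $O(h^2\delta_j^{-1/2})$. We arrive at our main result:

$$
\boxed{\;I(\omega^2)=I_0+\frac1{48\pi^2}\sum_{j=\pm}\oint d{\bf n}\;\frac{gv_j-\delta_j}{v_j^3\sqrt{\delta_j}}+O(h+hY)\;} \tag{19}
$$

Here $\delta_j$ is given by Eq. (17), and $Y=h\sum_j\oint\delta_j^{-1/2}d{\bf n}$ is of the order of the singular part of the second term. Equation (19) holds for every $\delta>0$ in the window, uniformly in the anisotropy.

In an isotropic medium $\delta_j=\delta$, and the spectral equation becomes

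$$
\frac1\alpha-I_0=\frac{gv-\delta}{6\pi v^3\sqrt\delta}+O\!\left(h+\frac{h^2}{\sqrt\delta}\right). \tag{20}
$$

Its leading-order solution is

$$
\sqrt\delta=\tfrac12\left(\sqrt{\eta^2+4gv}-\eta\right),\qquad \eta=6\pi v^3\left(\alpha^{-1}-I_0\right). \tag{21}
$$

For $\eta\gg\sqrt{gv}$ this gives the polariton law $\sqrt\delta\propto\alpha\beta$ of Refs. [2,3,7], with $\alpha$ replaced by $\alpha/(1-\alpha I_0)$. For large negative $\eta$ it approaches the phonon law $\delta=\eta^2$.

The crossover function is thus independent of the shape of the phonon bands. It occupies an interval of defect strengths of relative width $\beta^{1/2}$ around the phonon threshold. At that threshold $\delta=gv[1+O(h^{1/2})]$, so the level lies midway between the gap bottom and $\Omega_0^2$.

## IV. Localization threshold in anisotropic crystals

The threshold follows from Eq. (19) as $\delta\to0$. Angular brackets below denote an average over the unit sphere.

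*Case A.* Here $\delta_j\to2g(v_j-v)$. The angular integral converges by Eq. (8), and $Y=O(\sqrt{h/|\varepsilon|})$. Therefore

$$
I_c=I_0+\frac{\sqrt g}{48\sqrt2\,\pi^2}\sum_j\oint\frac{(2v-v_j)\,d{\bf n}}{v_j^3\sqrt{v_j-v}}+O\!\left(h+\frac{h^{3/2}}{|\varepsilon|^{1/2}}\right). \tag{22}
$$

For weak anisotropy the second term equals

$$
\frac{C_A}{12\pi v}\sqrt{\frac h{|\varepsilon|}}\,\left[1+O(\varepsilon)\right],\qquad C_A=\sum_j\left\langle(\tfrac12-\nu_j)^{-1/2}\right\rangle, \tag{23}
$$

where $C_A$ is a finite number that is the same for all crystals.

*Case B.* Let $\delta\le\varepsilon h$. We show below that $\Gamma=O(\varepsilon h^2)$.

The branch $j=+$ contributes $O(\sqrt{h/\varepsilon})$, because $\nu_+\ge e_2$ and $e_2$ has only nondegenerate isolated zeros.

For $j=-$, divide the sphere into three equivalent parts according to the smallest component $\zeta$. In each part $d{\bf n}=d\zeta\,d\phi$, where $\phi$ is the angle along the circle, and $\Gamma$ depends only on $\phi$. The range of $\zeta$ is $|\zeta|\le\zeta_0(\phi)$, where $\zeta_0$ and $|\zeta_1|$ are both comparable to $|\sin2\phi|$.

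By Eq. (7), $2g(v_--v)$ is comparable to $b\zeta^2$ and equals $b\zeta^2[1+O(\zeta^2/\zeta_0^2)]$, with $b=3\varepsilon h/2$. Dropping the bracket changes $\delta_-^{-1/2}$ by $O(b^{-1/2}|\zeta|/\zeta_0^2)$, which integrates to $O(b^{-1/2})$. The weight is

$$
\frac{gv_--\delta_-}{v_-^3}=\frac hv+O(h\zeta^2+\delta+\Gamma),
$$

and its remainder contributes $O(\sqrt{h/\varepsilon})$ to $I$. What is left is

$$
\int_{-\zeta_0}^{\zeta_0}\frac{d\zeta}{\sqrt{\delta+\Gamma+b\zeta^2}}=\frac2{\sqrt b}\,{\rm arsinh}\sqrt{\frac{b\zeta_0^2}{\delta+\Gamma}}
=\frac1{\sqrt b}\left[\ln\frac{\varepsilon h}{\delta+\Gamma}+O(1+|\ln\zeta_0|)\right].
$$

Since $\ln\zeta_0$ is integrable in $\phi$, Eq. (19) gives

$$
I=I_0+\frac1{4\pi v}\sqrt{\frac h{6\varepsilon}}\left\{[1+O(h)]\int_0^{2\pi}\frac{d\phi}{2\pi}\ln\frac{\varepsilon h}{\delta+\Gamma(\phi)}+O(1)\right\}. \tag{24}
$$

It remains to determine $\Gamma$. On a circle, $e_2=e=\frac14\sin^22\phi$, and $\tau_1=\sum_{l\ge2}k^{2l}p_l(e)$ with polynomials $p_l$. Let $p_m$ be the first of them that is not constant. Equivalently, $2m$ is the degree of the first Taylor term of $T_{zz}(k_x,k_y,0)$ that is not rotationally invariant. Generically $m=2$.

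In the variables $k^2/h$ and $\xi/h$, the function $\sigma/h$ is analytic in all its arguments, including $e$, $\varepsilon$ and $h$ at $h=0$. The equations $\sigma=\partial_k\sigma=0$ have a nondegenerate solution at $h=0$. By the implicit function theorem $\xi_{\bf n}$ is analytic in $e$, and

$$
\frac{\partial\Gamma}{\partial e}=-\frac{\partial_e\sigma}{\partial_\xi\sigma}=\varepsilon h^m\left[p_m'(e)+O(h)\right]. \tag{25}
$$

The estimate $O(h)$ also holds for the derivatives of the remainder with respect to $e$.

Hence $\gamma=\Gamma/(\varepsilon h^m)$ is bounded, and its derivative of order $\ell=\deg p_m$ is bounded away from zero. We use the standard sublevel estimate [11]: if $|f^{(\ell)}|\ge1$ on an interval, the set where $|f|\le r$ has length at most $C_\ell r^{1/\ell}$. In terms of $\phi$, the set where $\gamma\le r$ then has length $O(r^{1/(2\ell)})$. It follows that $\int|\ln\gamma|\,d\phi=O(1)$, and Eq. (24) yields

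$$
I_c=I_0+\frac1{4\pi v}\sqrt{\frac h{6\varepsilon}}\left[(m-1)\ln\frac1h+O(1)\right]. \tag{26}
$$

If every $p_l$ is constant, then $\Gamma\equiv0$ and Eq. (24) diverges as $\delta\to0$. There is then *no threshold*, and a weak defect binds a level with

$$
\ln\frac{\varepsilon h}\delta=4\pi v\sqrt{\frac{6\varepsilon}h}\left(\frac1\alpha-I_0\right)\left[1+O(h)\right]+O(1). \tag{27}
$$

This happens, for instance, for the purely quadratic law $T=\mu k^2+\varepsilon\,{\rm diag}(k_x^2,k_y^2,k_z^2)$ with $\varepsilon>0$, however strong the anisotropy.

Equations (22), (26) and (27) give an exact criterion. For $\varepsilon\ne0$ and sufficiently small $\beta$, *the threshold vanishes if and only if $\varepsilon>0$ and $T_{zz}(k_x,k_y,0)$ is rotationally invariant near the origin.*

A lattice with force constants of finite range never meets this condition. Its $T_{zz}$ is entire and periodic. Rotational invariance would make every rotated period a period, so $T_{zz}(k_x,k_y,0)$ would be constant, contrary to Eq. (4).

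*Case C.* Substituting Eq. (15) into Eq. (19) gives

$$
I_c=I_0+\frac{\left\langle(F_{\max}-F)^{-1/2}\right\rangle}{6\pi v\sqrt\chi}\left[1+O(h)\right]+O(h). \tag{28}
$$

The average is finite when the maxima of $F$ are nondegenerate, as for the cubic harmonics $F=\pm e_2$. If it diverges, the threshold is zero.

The speed of light has dropped out of the leading terms. For small $\chi$, in ordinary units,

$$
\alpha_c\simeq\frac{6\pi v\,\Omega_0\,\chi^{1/2}}{a\left\langle(F_{\max}-F)^{-1/2}\right\rangle}. \tag{29}
$$

For $v\sim a\Omega_0$ this is of order $\chi^{1/2}\Omega_0^2$. It confirms the mechanism and the power of $\chi$ proposed in Ref. [7], but not the factor $\beta^2$ in Eq. (42) of that paper. The anisotropy does smear the singularity over an interval of order $\chi\beta^2$. However, the weight of the singularity is itself of order $\beta$, and it cancels against the square root of that interval.

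*Extended defects.* Consider a defect $\alpha V$, where $V$ is a nonnegative matrix on a finite cluster of sites. Its thresholds are the reciprocals of the positive eigenvalues of $V^{1/2}GV^{1/2}$ at the gap bottom. Here $G$ has the blocks

$$
G({\bf R}-{\bf R}')=\int_B\frac{d{\bf k}}{(2\pi)^3}\cos[{\bf k}\cdot({\bf R}-{\bf R}')]\,H^{-1}.
$$

The cosine equals $1+O(k^2)$. By the estimates of Sec. III, the integral of $k^2\|H^{-1}-H_0^{-1}\|$ is $O(h)$ at large momenta, $O(h^{3/2})$ at small momenta, and $O(h^{3/2}+hY)$ in the shell. Therefore

$$
G({\bf R})=G_0({\bf R})+(I-I_0)\,\hat 1+O(h+hY), \tag{30}
$$

where $G_0$ is the phonon Green's function at $\xi=0$.

The second term is independent of ${\bf R}$, so it acts only on the total dipole moment of the cluster. For an inversion-symmetric defect it vanishes on the odd states, whose polarization changes sign under ${\bf R}\to-{\bf R}$. When $Y$ is finite at the gap bottom, the inverse thresholds of these states equal their phonon values up to $O(h+hY)$. At fixed $\varepsilon\neq0$ this error is $O(\beta)$. Within the present model, the odd series found in Ref. [3] thus has no thresholdless counterpart in a generic cubic crystal.

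## V. Summary and conclusions

We have obtained the spectral equation of polariton local states in a cubic crystal with a controlled error. It covers the whole crossover region, at arbitrarily weak as well as strong anisotropy. In the isotropic limit it reduces to the elementary law (21), which replaces the model-dependent crossover formulas of Ref. [7].

The threshold is determined by the set on which the lower polariton branch is highest. For $\varepsilon<0$ this set consists of twelve points, and $1/\alpha_c$ differs from its phonon value by a term of order $(\beta/|\varepsilon|)^{1/2}$. For $\varepsilon>0$ it lies on three nearly degenerate rings, and the difference gains the factor $(m-1)\ln(1/\beta)$. If the rings are exactly degenerate, the threshold vanishes. In the model of Ref. [7] the difference is of order $\chi^{-1/2}$ and does not contain $\beta$.

The isotropic and nonrelativistic limits therefore do not commute. As $\varepsilon\to0$ at fixed $\beta$, the threshold tends to zero. As $\beta\to0$ at fixed $\varepsilon\ne0$, it tends to the full phonon threshold, except in the case of degenerate rings. For $h=10^{-5}$ and $|\varepsilon|\sim v^2$, the parameters that govern the difference are $h^{1/2}\approx0.003$ and $h^{1/2}\ln(1/h)\approx0.04$. Candidate defects in generic cubic crystals should accordingly be selected by the phonon criterion $\alpha I_0>1$, rather than by the sign of $\alpha$ alone.

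These results concern one undamped harmonic mode with $O_h$ symmetry. We have not treated lower symmetries, or the accidental situation in which $|\varepsilon|\lesssim\beta$ while a polarization-dependent quartic anisotropy remains of order one.

## References

[1] V. I. Rupasov and M. Singh, Phys. Rev. A **54**, 3614 (1996).

[2] L. I. Deych and A. A. Lisyansky, Phys. Lett. A **240**, 329 (1998); arXiv:cond-mat/9706212.

[3] V. S. Podolsky, L. I. Deych, and A. A. Lisyansky, Phys. Rev. B **57**, 5168 (1998); arXiv:cond-mat/9708028.

[4] I. M. Lifshitz, Nuovo Cimento Suppl. **3**, 591 (1956); A. A. Maradudin, E. W. Montroll, G. H. Weiss, and I. P. Ipatova, *Theory of Lattice Dynamics in the Harmonic Approximation*, 2nd ed. (Academic, New York, 1971).

[5] L. I. Deych, A. Yamilov, and A. A. Lisyansky, Phys. Rev. B **62**, 6301 (2000).

[6] M. Foygel, A. Yamilov, L. I. Deych, and A. A. Lisyansky, arXiv:cond-mat/0102392.

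[7] V. Podolsky, *Crossover between polariton and phonon local states. Anisotropy-induced localization threshold*, arXiv:cond-mat/9803375.

[8] C. Hainzl and R. Seiringer, Math. Nachr. **283**, 489 (2010).

[9] A. V. Chaplik and L. I. Magarill, Phys. Rev. Lett. **96**, 126402 (2006); J. Brüning, V. Geyler, and K. Pankrashkin, J. Phys. A **40**, F113 (2007).

[10] G. Dresselhaus, A. F. Kip, and C. Kittel, Phys. Rev. **98**, 368 (1955).

[11] A. Carbery, M. Christ, and J. Wright, J. Amer. Math. Soc. **12**, 981 (1999).
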